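\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sM}{\sqrt{M}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\DD}{\dot\Delta}
\newcommand{\Bs}[1]{\dot B^{#1}_{2,\infty}}
\newcommand{\wE}{\widetilde E}
\newcommand{\nn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Time-periodic solutions of the VPB system: a short proof]
{A short proof of existence and stability of time-periodic solutions of the forced Vlasov-Poisson-Boltzmann system in $\R^3$}
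\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Ni and Yang proved that the hard-sphere Vlasov-Poisson-Boltzmann system in $\R^3$, driven by a small time-periodic force that need not be a gradient, has a unique small periodic solution, and that this solution is asymptotically stable at the rates of the heat equation. We give a shorter proof of this theorem and of the accompanying theorems on the Cauchy problem. A pointwise quadratic correction of the temperature removes the work of the total force from the equations. Outside the low-frequency fluid modes the solution is exponentially damped and obeys one Sobolev energy estimate. Global bounds and stability then come from the same two scalar inequalities, without semi-group estimates or a Helmholtz decomposition. The stability and periodic results need one derivative fewer than before.
\end{abstract}

\subjclass[2020]{35Q20, 35Q83, 35B10, 35B35, 35B40}
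\keywords{Vlasov-Poisson-Boltzmann system, time-periodic solution, normal form, energy method, asymptotic stability}

\maketitle

\section{Introduction}

\subsection{Problem}
We consider charged hard spheres of one species, moving in $\R^3$ over a neutralizing background of density one and driven by a prescribed force $E=E(t,x)$. Their distribution function $F(t,x,v)\ge0$ solves the Vlasov-Poisson-Boltzmann (VPB) system
\begin{equation}\label{VPB}
\partial_tF+v\cdot\nabla F+(E+\nabla\phi)\cdot\nabla_vF=Q(F,F),\qquad \Delta\phi=\int_{\R^3}F\,\dd v-1 .
\end{equation}
Here $\nabla=\nabla_x$, $\Delta=\Delta_x$, and
\[
Q(F_1,F_2)=\int_{\R^3\times\mathbb S^2}|(v-v_*)\cdot\omega|\,\big(F_1(v')F_2(v_*')-F_1(v)F_2(v_*)\big)\,\dd\omega\,\dd v_*,
\]
with $v-v'=v_*'-v_*=[(v-v_*)\cdot\omega]\omega$. For $E=0$ the Maxwellian $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ is an equilibrium. Given a small force of period $T$ in time, the problem is to find a $T$-periodic solution near $M$ and to show that it attracts nearby solutions. Duan, Ni and Yang \cite{DNY} solved this problem. Our aim is a simpler proof of their results.

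\subsection{Previous works}
The global theory of the Boltzmann equation near $M$ began with Ukai's spectral method \cite{U74}. Kawashima \cite{Ka} later obtained the dissipation of the fluid variables from a compensating function, and Guo \cite{G04} from a nonlinear energy method. For the unforced VPB system, Guo \cite{G02} constructed classical solutions on the torus. Duan and Strain \cite{DS} found the decay rates in $\R^3$ by a Lyapunov functional in Fourier variables, and Li, Yang and Zhong \cite{LYZ} described the linearized spectrum.

The idea of deducing periodic solutions from stability is due to Serrin \cite{Se}. In three-dimensional unbounded domains such solutions may decay only like $|x|^{-1}$, which calls for a critical space. Yamazaki \cite{Ya} used weak $L^3$ for incompressible flows. Deguchi \cite{De} used $\Bs{1/2}$ for the Navier-Stokes-Fourier system, together with a quadratically modified energy variable.

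Periodic sources in the Boltzmann equation were treated in \cite{U06,UY}, and periodic forces in dimension at least five in \cite{DUYZ}. Duan and Ni \cite{DN} settled the forced problem in dimension three. Lei, Liu, Zhang and Zhao \cite{LLZZ} handled periodic sources for soft potentials, using a Fourier energy inequality in place of the semi-group. See \cite{DLNZ} for the kinetic Fokker-Planck equation.

For \eqref{VPB}, the only earlier proof known to us is that of \cite{DNY}. Its main obstacle is the work $b\cdot\nabla\phi$ done by the self-consistent field, where $b$ is the momentum. This product lies in $\Bs{-1/2}$, while a fluid source must lie in $\Bs{-3/2}$. In \cite{DNY}, $b$ is split into longitudinal and transverse parts, and each part is integrated by parts in time in a Duhamel formula. This is combined with five energy estimates. The scheme is then repeated for differences of solutions, in three ranges of the Besov index.

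\subsection{Main results}
Put $F=M+\sM f$, $G=E+\nabla\phi$ and $D=\frac v2-\nabla_v$. The Cauchy problem for \eqref{VPB} becomes
\begin{equation}\label{eq}
\partial_tf=\mathcal Bf+\Gamma(f,f)+G\cdot Df+E\cdot v\sM,\qquad \Delta\phi=\int_{\R^3}\sM f\,\dd v,\qquad f(0)=f_0,
\end{equation}
where
\begin{gather*}
\mathcal Bf=-v\cdot\nabla f+\mathcal Lf+\nabla\phi\cdot v\sM,\\
\Gamma(g_1,g_2)=M^{-1/2}Q(\sM g_1,\sM g_2),\qquad \mathcal Lg=\Gamma(\sM,g)+\Gamma(g,\sM).
\end{gather*}
Let $\bP$ be the orthogonal projection of $L^2_v$ onto $\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sM$, and let $\bP^\perp=\mathbf I-\bP$. We regard $\nabla\phi$ as a linear function of $f$ and use the norms of \cite{DNY}:
\begin{align*}
\mathcal M_m(f)&=\|\jv f\|_{L^2_v(\dot H^1\cap\dot H^{m-1})}+\|\bP^\perp f\|_{L^2_{x,v}}+\sum_{|\beta|\ge1,\ |\alpha|+|\beta|\le m}\|\partial_x^\alpha\partial_v^\beta\bP^\perp f\|_{L^2_{x,v}},\\
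\nn f_{s,m}&=\|f\|_{L^2_v(\Bs s\cap\dot H^m)}+\mathcal M_m(f)+\|\nabla\phi\|_{\Bs s\cap\dot H^m}.
\end{align*}
Throughout, $N\ge3$ is an integer, $E\in\mathcal C(\R;\Bs{-3/2}\cap\dot H^N)$, and
\[
[E]=\sup_{t\in\R}\|E(t)\|_{\Bs{-3/2}\cap\dot H^N}.
\]
The first result is global existence.

\begin{thm}\label{T1}
There are $\delta_0,C_0>0$, depending only on $N$, with the following property. If $\nn{f_0}_{1/2,N}+[E]\le\delta_0$, then \eqref{eq} has a unique solution on $[0,\infty)$ that is continuous in time for the norm $\nn\cdot_{1/2,N}$. It satisfies
\[
\sup_{t\ge0}\nn{f(t)}_{1/2,N}\le C_0\big(\nn{f_0}_{1/2,N}+[E]\big).
\]
If $M+\sM f_0\ge0$, then $M+\sM f\ge0$.
\end{thm}

The second result compares two solutions.

\begin{thm}\label{T2}
Let $f_1,f_2$ be solutions given by Theorem \ref{T1} with the same force. Let $0<\varepsilon<\frac12$ and $-\frac12<s_0\le s\le1-\varepsilon$. Then
\[
\nn{(f_1-f_2)(t)}_{s,N-1}\le C_1(1+t)^{-\frac{s-s_0}2}\nn{(f_1-f_2)(0)}_{s_0,N-1},\qquad t\ge0,
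\]
where $C_1$ depends only on $N$, $s_0$ and $\varepsilon$.
\end{thm}

The main theorem concerns periodic forces.

\begin{thm}\label{T3}
There are $\delta_1,C_2>0$, depending only on $N$, such that the following holds whenever $E$ has period $T>0$ and $[E]\le\delta_1$.
\begin{itemize}
\item (Existence) System \eqref{VPB} has a $T$-periodic solution $M+\sM f_T\ge0$, continuous for $\nn\cdot_{1/2,N}$, with $\sup_t\nn{f_T(t)}_{1/2,N}\le C_2[E]$. It is the only solution defined for all $t\in\R$ with $\sup_t\nn{f(t)}_{1/2,N}\le C_2\delta_1$.
\item (Stability) If $M+\sM f_0\ge0$ and $\nn{f_0}_{1/2,N}\le\delta_1$, then \eqref{eq} has a unique global solution as in Theorem \ref{T1}, with $M+\sM f\ge0$ and $\sup_t\nn{f(t)}_{1/2,N}\le C_2\delta_1$. Put $g_0=f_0-f_T(0)$. For $\frac32<p\le2$ and $-3(\frac1p-\frac12)<s<1$,
\begin{multline}\label{decay}
\|(f-f_T)(t)\|_{L^2_v(\dot H^s)}+\|\nabla(\phi-\phi_T)(t)\|_{\dot H^s}
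\le C_{N,p,s}(1+t)^{-\frac s2-\frac32(\frac1p-\frac12)}\\
\times\Big(\|g_0\|_{L^2_v(L^p\cap\dot H^N)}+\mathcal M_{N-1}(g_0)+\|\nabla(\phi-\phi_T)(0)\|_{L^p\cap\dot H^N}\Big).
\end{multline}
\end{itemize}
If $E$ does not depend on time, neither does $f_T$.
\end{thm}

\begin{rem}
These statements contain Theorems 1.1--1.3 of \cite{DNY}. Part (i) of Theorem 1.2 there is Theorem \ref{T2} used at the indices $s$ and $1-\varepsilon$, and part (ii) is the case $s=s_0$. The norm $\nn f_{1/2,N}$ also controls $\nabla_vf$ in $L^2_v(\dot H^1\cap\dot H^{N-1})$, which appears in Theorem 1.3 there.
\end{rem}

\subsection{Contributions}
The proof is shorter for three reasons.
\begin{itemize}
\item The work $b\cdot G$ of the total force is removed by one pointwise identity, \eqref{key}. The corrector is the polynomial $\frac12|b|^2+2\rho c$ in the fluid variables, so no nonlocal projection is needed.
\item The high frequencies and the microscopic part are treated as one unknown. It lies in an ordinary Sobolev space, is exponentially damped, and needs one energy estimate.
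\item Each estimate is proved once, for the difference of two solutions. The global bound is the case in which the second solution and its force are zero.
\end{itemize}
As a by-product, Theorems \ref{T2} and \ref{T3} hold for $N\ge3$, whereas \cite{DNY} assumes $N\ge4$. The smallness thresholds do not depend on $\varepsilon$, $s_0$, $s$ or $p$.

\subsection{Strategy of the proofs}
Write $f=u+r$, where $u$ is the part of $\bP f$ with frequencies $|\xi|\le1$. After the correction of the temperature, each nonlinear term is microscopic, or a divergence, or a product of two $L^2$ functions. A Lyapunov inequality in Fourier variables then bounds the low dyadic blocks of $(f,\nabla\phi)$ as if they solved a heat equation (Lemma \ref{Llow}). The same Lyapunov inequality and a damped transport estimate bound $r$ by these blocks (Lemma \ref{Lenergy}). All the decay rates follow from these two lemmas by computations on sequences.

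Several ingredients are borrowed. From \cite{DNY} we take the function spaces, the Maxwell stress form of $\rho\nabla\phi$, the recovery of half a velocity weight by interpolation, and the idea of trading $b\cdot\nabla\phi$ for a time derivative through the balance laws. Our corrector is in the spirit of the modified energy of \cite{De}. The Lyapunov functional is a form of those in \cite{Ka,DS}, and it is used on dyadic blocks as in \cite{LLZZ,DNY}. Velocity derivatives are handled as in \cite{G02}, and the last step is a variant of Serrin's argument. Apart from textbook analysis, the only facts quoted without proof are the classical properties \eqref{L1}--\eqref{L3} of the collision operator.

\subsection{Outline of the paper}
Section \ref{S2} fixes the norms and proves the linear estimate. Section \ref{S3} contains the two main lemmas and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}. Three elementary tools are proved in the appendix.

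\section{Preliminaries}\label{S2}

\subsection{Notations}
The constants $C,\lambda>0$ and those implied by $\lesssim$ and $\sim$ depend only on $N$, unless stated otherwise. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the inner product and norm of $L^2_v$, and $\|\cdot\|$ for the norm of $L^2_x$ or $L^2_{x,v}$. With $\nu$ the collision frequency, $|g|_\nu=|\nu^{1/2}g|_2$. For $0\le m\le N$ set
\[
\|g\|_m^2=\sum_{|\alpha|+|\beta|\le m}\|\partial_x^\alpha\partial_v^\beta g\|^2+\sum_{1\le|\alpha|\le m-1}\|\jv\partial_x^\alpha g\|^2 .
\]
The norms $\|g\|_{m,\pm}$ are defined in the same way, with the extra weight $\nu^{\pm1/2}$ inside each $\|\cdot\|$. We also put $|g|_*=\sum_{|\beta|\le3}|\langle g,v^\beta\sM\rangle|$, so that $|g|_*\lesssim|\nu^{-1/2}g|_2$ and $|\nabla_vg|_*\lesssim|g|_2$.

\subsection{Properties of $\mathcal L$ and the balance laws}
The following facts are classical for hard spheres; see \cite[Chapter 3]{Gl}, and \cite[Section 2]{G02} for the derivative bounds. The operator $\mathcal L=-\nu+\mathcal K$ is self-adjoint with null space $\mathcal N$. The function $\nu\sim\jv$ is smooth, and its derivatives of positive order are bounded. The operator $\mathcal K$ has a symmetric kernel, and for every $\eta>0$,
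\begin{gather}
-\langle\mathcal Lg,g\rangle\ge\lambda|\bP^\perp g|_\nu^2,\qquad \bP\Gamma(g,g)=0,\label{L1}\\
\sup_v\int|\mathcal K(v,v_*)|^2\dd v_*<\infty,\qquad \int|\mathcal K(v,v_*)|\langle v_*\rangle^{-l}\dd v_*\lesssim\jv^{-l-1}\quad(l=0,1),\label{L2}\\
|\partial_v^\beta\mathcal Kg|_2\le\eta\sum_{|\beta'|=|\beta|}|\partial_v^{\beta'}g|_2+C_{\eta,\beta}|g|_2 .\label{L3}
\end{gather}
Let $|\mathcal K|$ be the operator with kernel $|\mathcal K(v,v_*)|$. By \eqref{L2} with $l=0$ and the Cauchy-Schwarz inequality, $\nu^{1/2}|\mathcal K|$ is bounded on $L^2_v$.

Write $\bP f=\big(\rho+b\cdot v+c(|v|^2-3)\big)\sM$, and define
\[
\Theta=\langle f,v\otimes v\sM\rangle,\qquad \Xi=\tfrac16\langle f,v(|v|^2-3)\sM\rangle,\qquad
\sigma=\Theta-2c\,\mathrm{Id}=\rho\,\mathrm{Id}+\langle\bP^\perp f,v\otimes v\sM\rangle .
\]
For a polynomial $p(v)$ we have $\langle Df,p\sM\rangle=\langle f,(\nabla_vp)\sM\rangle$. Hence, with $\chi=\frac13(|v|^2-3)\sM$,
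\begin{equation}\label{PD}
\bP(G\cdot Df)=\rho\,G\cdot v\sM+(b\cdot G)\chi,
\end{equation}
and the moments of \eqref{eq} are
\begin{equation}\label{bal}
\partial_t\rho+\nabla\cdot b=0,\qquad \partial_tb+\nabla\cdot\Theta=(1+\rho)G,\qquad \partial_tc+\nabla\cdot\Xi=\tfrac13\,b\cdot G .
\end{equation}

\subsection{Dyadic decomposition and function spaces}
Let $\DD_j$ be the sharp Fourier cut-off to $A_j=\{2^{j-1}<|\xi|\le2^j\}$, and put $a_L=\sum_{j\le0}\DD_ja$ and $a_H=a-a_L$. For $s<\frac32$, the space $\Bs s$ consists of the distributions with locally integrable Fourier transform and $\|a\|_{\Bs s}=\sup_j2^{js}\|\DD_ja\|<\infty$; smooth cut-offs \cite{BCD} give an equivalent norm. The same notation is used for functions of $x$ with values in a Hilbert space. In $L^2_v(\Bs s)$, however, the supremum is taken before the integral in $v$.

We use Bernstein's inequality $\|\DD_ja\|\lesssim2^{3j(\frac1p-\frac12)}\|a\|_{L^p}$ for $1\le p\le2$, and the Sobolev inequalities
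\begin{equation}\label{sob}
\|a\|_{L^6}\lesssim\|\nabla a\|,\qquad \|a\|_{L^\infty}\lesssim\|\nabla a\|_{H^1},\qquad \big\||a_1||a_2|\big\|\lesssim\|a_1\|_{H^k}\|a_2\|_{H^l},
\end{equation}
the last for integers $k,l\ge0$ with $k+l\ge2$. Set $\kappa_n=\min\{2^{3n/2},2^{-n/2}\}$. Then
\begin{equation}\label{kappa}
\sum_{n\in\mathbb Z}\kappa_n2^{-ns}\le\sum_{n\in\mathbb Z}2^{-|n|/2}<6\qquad(0\le s\le1).
\end{equation}
We need the usual Besov product law in the following form.

\begin{lem}\label{Lprod}
For any bounded bilinear product $a_1a_2$ between Hilbert spaces,
\begin{align}
\|\DD_j(a_1a_2)\|&\lesssim2^j\|a_1\|_{\Bs{1/2}}\sum_{k\in\mathbb Z}\kappa_{k-j}\|\DD_ka_2\|,\label{prod}\\
\big\||a_1||a_2|\big\|&\lesssim\|a_1\|_{\Bs{1/2}}\|\nabla a_2\|.\label{hardy}
\end{align}
\end{lem}

\begin{proof}
Let $\|a_1\|_{\Bs{1/2}}=1$. Then $\|\hat a_1\|_{L^1(|\xi|\le R)}\lesssim R$ and $\|\hat a_1\|_{L^2(|\xi|\ge R)}\lesssim R^{-1/2}$. We bound $|\hat a_1|*|1_{A_k}\hat a_2|$ in $L^2(A_j)$ by a multiple of $\|\DD_ka_2\|$, using Young's inequality. If $k\le j-2$, only frequencies of $a_1$ above $2^{j-2}$ contribute, and $L^2*L^1\subset L^2$ gives the factor $2^{-j/2}2^{3k/2}$. If $|k-j|\le1$, only those below $2^{j+2}$ contribute, and $L^1*L^2\subset L^2$ gives $2^j$. If $k\ge j+2$, only those above $2^{k-2}$ contribute, and $L^2*L^2\subset L^\infty$ gives $2^{3j/2}2^{-k/2}$. This proves \eqref{prod}. For \eqref{hardy}, apply \eqref{prod} to $a_1\otimes a_2$ and take the $\ell^2$ norm in $j$, using \eqref{kappa} with $s=1$.
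\end{proof}

Let $\Pi f=\bP f_L$, which is an orthogonal projection. We split
\[
f=u+r,\qquad u=\Pi f,\qquad r=\bP^\perp f+\bP f_H,
\]
and work with the quantities
\[
y_j=\|\DD_jf\|+\|\DD_j\nabla\phi\|\quad(j\le0),\qquad \ell=\sum_{j\le0}2^jy_j,\qquad
\|f\|_{X^{s,m}}=\sup_{j\le0}2^{js}y_j+\|r\|_m .
\]
We abbreviate $X=X^{1/2,N}$. The space $\mathcal N$ has finite dimension. Thus $u$, $\nabla\phi_L$ and all their derivatives are $O(\ell)$ in $L^\infty_x\cap\dot H^1_x$, with any polynomial weight in $v$ on $u$. Also $\|\nabla\phi_H\|_{H^m}\lesssim\|r\|_{L^2_v(H^m)}$ and $\bP^\perp f=\bP^\perp r$. Since $\ell\lesssim(1-s)^{-1}\sup_{j\le0}2^{js}y_j$, it follows that for $-\frac12<s<1$ and $2\le m\le N$,
\begin{equation}\label{equiv}
\nn f_{s,m}\sim\|f\|_{X^{s,m}}+\|f_L\|_{L^2_v(\Bs s)},\qquad\text{and}\qquad \nn f_{s,m}\sim\|f\|_{X^{s,m}}\ \text{ if }s\ge0,
\end{equation}
with constants depending on $s$. The second relation uses $\|r_L\|_{L^2_v(\Bs s)}\le\|r\|$.

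\subsection{The linearized VPB estimate}

\begin{lem}\label{Llin}
For $\xi\ne0$ there is a quadratic form $\mathcal E_\xi$ on $L^2_v$ with
\[
\mathcal E_\xi(g)\sim|g|_\xi^2:=|g|_2^2+|\xi|^{-2}|\langle g,\sM\rangle|^2,\qquad \mathcal E_\xi(g)=|g|_2^2\ \text{ if }\bP g=0,
\]
and with the following property. If $\partial_tf=\mathcal Bf+h$, $\langle h,\sM\rangle=0$, and $\nu^{1/2}\hat f(\xi),\,\nu^{-1/2}\hat h(\xi)\in L^2_{t,v}$, then
\begin{equation}\label{lyap}
\ddt\mathcal E_\xi(\hat f)+\lambda\min\{1,|\xi|^2\}\mathcal E_\xi(\hat f)+\lambda|\bP^\perp\hat f|_\nu^2\le2\re\langle\hat h,\hat f\rangle+C|\hat h|_*^2 .
\end{equation}
\end{lem}

\begin{proof}
We drop the hats and put $k=|\xi|$, $V=v\cdot\xi/k$, $b_\xi=b\cdot\xi/k$ and $g=\bP^\perp f$. The equation is
\begin{equation}\label{four}
\partial_tf+ikVf+ik^{-1}\rho V\sM=\mathcal Lg+h .
\end{equation}
Its moments give $|\partial_t\bP f|_2\lesssim(1+k)|f|_\xi+|h|_*$ and
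\[
\partial_t\rho=-ikb_\xi,\qquad \partial_tb_\xi=-i(k+k^{-1})\rho+O\big(k|c|+k|g|_2+|h|_*\big).
\]
Pair \eqref{four} with $f$. By the equation for $\rho$ and \eqref{L1},
\begin{equation}\label{basic}
\ddt|f|_\xi^2+\lambda|g|_\nu^2\le2\re\langle h,f\rangle .
\end{equation}
Let $\psi=\bP^\perp(V\bP f)$, which depends only on $(b,c)$. If $\psi=0$, then $V(b\cdot v+c|v|^2)$ is a collision invariant, which forces $c=0$ and then $b=0$. By rotation invariance, $|\psi|_2\sim|b|+|c|$ uniformly in $\xi$. Define
\[
I_1=\re\langle i\psi,g\rangle,\qquad I_2=\re(i\rho\overline{b_\xi}),\qquad J=|f|_\xi\big((1+k)|g|_2+|h|_*\big).
\]
Since $\partial_tg=-ik\psi-ik\bP^\perp(Vg)+\mathcal Lg+\bP^\perp h$, we find
\[
\ddt I_1\le-k|\psi|_2^2+CJ,\qquad \ddt I_2\le-\tfrac12(k+k^{-1})|\rho|^2+Ck(|b|^2+|c|^2)+CJ .
\]
For small $\eta$, the sum $I=I_1+\eta I_2$ therefore satisfies $\ddt I\le-\lambda k|f|_\xi^2+CJ$, where we used $k|g|_2^2\le J$. By Young's inequality,
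\[
\ddt\frac{kI}{(1+k)^2}+\frac{\lambda k^2}{(1+k)^2}|f|_\xi^2\le C|g|_2^2+C|h|_*^2 .
\]
Add a small multiple $\eta'$ of this to \eqref{basic}, and take $\mathcal E_\xi=|f|_\xi^2+\eta'k(1+k)^{-2}I$.
\end{proof}

\section{Global existence for the VPB system}\label{S3}

Let $\delta>0$ be small, depending only on $N$. We call a solution of \eqref{eq} on $[0,T_1]$ \emph{admissible} if
\[
f\in\mathcal C([0,T_1];X),\qquad \|r\|_{N,+}\in L^2(0,T_1),\qquad \sup_t\|f(t)\|_X\le\delta,\qquad [E]\le\delta .
\]
No constant below depends on $T_1$.

\subsection{The structure of the nonlinear terms}
We regard $U=(f,\nabla\phi,E)$ as a function of $x$ with values in the Hilbert space $\mathbb V$ with norm
\[
|U|^2=|f|_\nu^2+|\nabla_vf|_2^2+|\nabla\phi|^2+|E|^2 .
\]
By Lemma \ref{LGamma}, $\Gamma(f,f)+G\cdot Df$ is a bounded quadratic map from $\mathbb V$ to $\nu^{1/2}L^2_v$.

\begin{lem}\label{Lnf}
Let $f$ be admissible, and set $q=\frac12|b|^2+2\rho c$ and $f^\sharp=f-q\chi$. Then $f^\sharp$ has the same density and field as $f$, and
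\[
\partial_tf^\sharp=\mathcal Bf^\sharp+E\cdot v\sM+\mathcal Q_0(U)+\sum_{n=1}^3\partial_{x_n}\mathcal Q_n(U)+\mathcal R(\Lambda),\qquad
\Lambda=(\rho,\sigma,\nabla b,\nabla\cdot\Xi,b\cdot G,E).
\]
Here $\mathcal Q_0,\dots,\mathcal Q_3$ are bounded quadratic maps from $\mathbb V$ to $\nu^{1/2}L^2_v$, $\bP\mathcal Q_0=0$, and $\mathcal R$ is a quadratic form with values in $\mathcal N$. All source terms are orthogonal to $\sM$.
\end{lem}

\begin{proof}
By \eqref{bal} and $\Theta=2c\,\mathrm{Id}+\sigma$,
\begin{align*}
\partial_t\tfrac12|b|^2&=(1+\rho)\,b\cdot G-\nabla\cdot(\Theta b)+2c\,\nabla\cdot b+\sigma:\nabla b,\\
\partial_t(2\rho c)&=-2c\,\nabla\cdot b+\tfrac23\rho\,b\cdot G-2\rho\,\nabla\cdot\Xi .
\end{align*}
The terms $2c\,\nabla\cdot b$ cancel in the sum, and we obtain
\begin{equation}\label{key}
b\cdot G=\partial_tq+\nabla\cdot(\Theta b)+R,\qquad R=2\rho\,\nabla\cdot\Xi-\sigma:\nabla b-\tfrac53\rho\,b\cdot G .
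\end{equation}
Moreover, $\mathcal B(q\chi)=-(v\cdot\nabla q)\chi$, and $\rho\nabla\phi=\nabla\cdot\Sigma$ with $\Sigma=\nabla\phi\otimes\nabla\phi-\frac12|\nabla\phi|^2\mathrm{Id}$. Together with \eqref{PD}, this gives
\begin{align*}
\partial_tf^\sharp-\mathcal Bf^\sharp={}&E\cdot v\sM+\bP^\perp\big[\Gamma(f,f)+G\cdot Df\big]\\
&+\nabla\cdot\big[\Sigma v\sM+(\Theta b-qv)\chi\big]+\big[\rho E\cdot v\sM+R\chi\big].
\end{align*}
This has the stated form.
\end{proof}

From now on we treat two cases together:
\begin{itemize}
\item[(A)] $f_1$ is admissible, $f_2$ is the zero solution with zero force, $m=N$, and $\wE=E$;
\item[(B)] $f_1,f_2$ are admissible with the same force, $m=N-1$, and $\wE=0$.
\end{itemize}
The symbols $u_i,r_i,b_i,G_i,U_i,\Lambda_i$ belong to $f_i$. The symbols $u,r,\phi,y_j,\ell$ belong to the difference $f=f_1-f_2$, and
\[
H=\ell+\|r\|_m .
\]

\subsection{A priori estimates at low frequencies}
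For $j\le0$ and a function $z(t)\ge0$, define
\[
(\mathcal Ay)_j=\sum_{k\le0}\kappa_{k-j}y_k,\qquad
\mathcal T_j[z](t)=2^j\Big(e^{-\lambda4^jt}z(0)^2+z(t)^2+\int_0^te^{-\lambda4^j(t-\tau)}z(\tau)^2\dd\tau\Big)^{1/2}.
\]
The map $\mathcal T_j$ is monotone and sublinear.

\begin{lem}\label{Llow}
For some $\lambda>0$, in both cases and for all $j\le0$,
\begin{equation}\label{low}
y_j(t)\lesssim e^{-\lambda4^jt}y_j(0)+\delta\,\mathcal T_j\big[(\mathcal Ay)_j\big](t)+2^{-j/2}\,\mathcal T_j\big[\delta H+[\wE]\big](t).
\end{equation}
\end{lem}

\begin{proof}
Since $m\ge2$, we have $\|\nu^{1/2}\DD_kr\|^2\le\|\DD_kr\|\,\|\nu\DD_kr\|\lesssim2^{-k}\|r\|_m^2$. The functions $\nabla_vr$, $\nabla\phi_H$ and $\wE$ lie in $H^1_x\subset\Bs{1/2}$. Hence
\begin{equation}\label{U}
\|\DD_k(U_1-U_2)\|\lesssim y_k1_{k\le0}+2^{-k/2}(H+[\wE]),\qquad\text{and likewise}\qquad \|U_i\|_{\Bs{1/2}}\lesssim\delta .
\end{equation}
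Put $z_j=\delta(\mathcal Ay)_j+2^{-j/2}(\delta H+[\wE])$. By \eqref{prod} and \eqref{kappa}, every bounded quadratic map $\mathcal Q$ on $\mathbb V$ satisfies
\begin{equation}\label{Q}
\big\|\DD_j\big(\mathcal Q(U_1)-\mathcal Q(U_2)\big)\big\|\lesssim2^jz_j .
\end{equation}
Next, $\|\Lambda_i\|\lesssim\delta$ and $\|\Lambda_1-\Lambda_2\|\lesssim H+[\wE]$. For the entries $\rho$ and $\sigma$ this uses $\rho=\nabla\cdot\nabla\phi$. For $b\cdot G$ it uses \eqref{hardy}, applied to $G_1\cdot(b_1-b_2)+b_2\cdot(G_1-G_2)$. Bernstein's inequality with $p=1$ now gives
\[
\big\|\DD_j\big(\mathcal R(\Lambda_1)-\mathcal R(\Lambda_2)\big)\big\|+\|\DD_j\wE\|\lesssim2^{3j/2}(\delta H+[\wE])\le4^jz_j .
\]
By Lemma \ref{Lnf}, the difference $f^\sharp=f_1^\sharp-f_2^\sharp$ thus solves $\partial_tf^\sharp=\mathcal Bf^\sharp+h^\sharp$, with
\[
\|\DD_j\bP h^\sharp\|\lesssim4^jz_j,\qquad \|\nu^{-1/2}\DD_jh^\sharp\|\lesssim2^jz_j .
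\]
Let $\mathcal E_j=\int_{A_j}\mathcal E_\xi(\widehat{f^\sharp})\,\dd\xi$. Integrate \eqref{lyap} over $A_j$, and use $|\langle h,g\rangle|\le|\bP h|_2|g|_2+|\nu^{-1/2}h|_2|\bP^\perp g|_\nu$ and Young's inequality. This yields
\[
\ddt\mathcal E_j+2\lambda4^j\mathcal E_j\lesssim4^jz_j^2 .
\]
By \eqref{Q} for $\mathcal Q=q$, we have $y_j\lesssim\mathcal E_j^{1/2}+2^jz_j$ and $\mathcal E_j^{1/2}\lesssim y_j+2^jz_j$. Integration in time gives \eqref{low}.
\end{proof}

\subsection{A priori estimates for the high-frequency and microscopic parts}
The difference solves $\partial_tf=\mathcal Bf+h$, where $h=h'-G_1\cdot\nabla_vr$ and
\begin{equation}\label{h}
h'=\Gamma(f_1,f)+\Gamma(f,f_2)+\tfrac12(G_1\cdot v)f+\tfrac12(\nabla\phi\cdot v)f_2-G_1\cdot\nabla_vu-\nabla\phi\cdot\nabla_vf_2+\wE\cdot v\sM .
\end{equation}
Let $\mathcal W_G=\partial_t+v\cdot\nabla+G\cdot\nabla_v+\nu$. Applying $\mathbf I-\Pi$ to the equation gives
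\begin{equation}\label{req}
\mathcal W_{G_1}r=S:=\mathcal Kr+h'-\Pi h-v\cdot\nabla u+\Pi(v\cdot\nabla f)+\nabla\phi_H\cdot v\sM .
\end{equation}
We have $\|\bP h\|\lesssim\|h'\|_{0,-}+\delta\|r\|$. So \eqref{L3} and the boundedness of $\nu^{1/2}\mathcal K$ give, for every $\eta>0$ and $0\le n\le N$,
\begin{equation}\label{S}
\|S\|_{n,-}\le\eta\|r\|_n+C_\eta\|r\|_{L^2_v(H^n)}+C\ell+C\|h'\|_{n,-}.
\end{equation}
Like \eqref{S}, the next lemma concerns a fixed time. It uses the bounds $\|f_i\|_X,[E]\le\delta$, but not the equation.

\begin{lem}\label{Lh}
Let $\mathcal D=\|r_1\|_{N,+}+\|r_2\|_{N,+}$. In both cases,
\begin{equation}\label{hm}
\|h'\|_{m,-}\lesssim\delta\|r\|_{m,+}+(\delta+\mathcal D)H+[\wE].
\end{equation}
In case \textup{(B)} we also have $\|h'\|_{0,-}\lesssim\delta(\|r\|_{0,+}+\ell)$.
\end{lem}

\begin{proof}
Each of the first six terms of \eqref{h} pairs some $a_1\in\{f_1,f_2,\nabla_vf_2,G_1\}$ with some $a_2\in\{f,\nabla_vu,\nabla\phi\}$. Each obeys the bound \eqref{Gam}, if every weighted velocity norm of a factor independent of $v$ is read as its absolute value. By Leibniz' rule, we must therefore bound in $L^2_x$ products of derivatives of $a_1$ and $a_2$, with the weight $\nu^{1/2}$ on one of the two factors. Note that $\nabla_vf_2$ is present only when $m=N-1$.

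Consider first the part of $\|\cdot\|_{m,-}$ without $\jv$, where the total order is at most $m$. Split $a_i=a_i'+a_i''$, with $a_1'$ formed from $u_1,u_2,(G_1)_L$ and $a_2'$ from $u,\nabla\phi_L$. All weighted derivatives of $a_1'$ are $O(\delta)$ in $L^\infty_x\cap\Bs{1/2}$, and those of $a_2'$ are $O(\ell)$ in $L^\infty_x\cap\dot H^1$. The $H^m$ norms of $a_1''$ and $a_2''$ are $O(\delta)$ and $O(\|r\|_m)$. With the weight $\nu^{1/2}$ they are $O(\delta+\mathcal D)$ and $O(\|r\|_{m,+})$. Use \eqref{hardy} for $a_1'a_2'$, the $L^\infty_x$ bounds for the two mixed products, and the last inequality of \eqref{sob} for $a_1''a_2''$, which applies because $m\ge2$. Each product is bounded by the right side of \eqref{hm}.

For the part with $\jv$ we use, for $1\le|\alpha_1|+|\alpha_2|\le m-1$,
\[
\big\||\partial_x^{\alpha_1}a_1||\partial_x^{\alpha_2}a_2|\big\|\lesssim\|\nabla a_1\|_{H^{N-2}_x}\|\nabla a_2\|_{H^{m-2}_x}.
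\]
This follows from \eqref{sob}. An undifferentiated factor is put in $L^\infty$, except when $m=2$ and $\alpha_2=0$, where we use $L^3\times L^6$. With the weight $\jv$ on both factors, the two norms on the right are $O(\delta)$ and $O(H)$. With the further weight $\nu^{1/2}$ they are $O(\delta+\mathcal D)$ and $O(\ell+\|r\|_{m,+})$. The exception is $a_1=\nabla_vf_2$. Its total weight is only $\nu^{-1/2}\jv\sim\nu^{1/2}$, so that term is $O((\delta+\mathcal D)H)$. This proves \eqref{hm}.

Finally, in case (B), $|\nu^{-1/2}h'|_2\lesssim(|U_1|+|U_2|)(|u|_2+|\nabla\phi_L|+|r|_\nu+|\nabla\phi_H|)$ pointwise in $x$. By \eqref{sob} and \eqref{U}, $U_i=O(\delta)$ in $L^\infty_x\cap\Bs{1/2}$. Use \eqref{hardy} for $u$ and $\nabla\phi_L$, and the $L^\infty_x$ bound for $r$ and $\nabla\phi_H$.
\end{proof}

\begin{lem}\label{Lenergy}
Let $\gamma=0$ in case \textup{(A)} and $0\le\gamma\le\frac14$ in case \textup{(B)}. Then
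\begin{equation}\label{high}
\sup_{t\le T_1}(1+t)^\gamma H(t)\lesssim\|r(0)\|_m+\sup_{t\le T_1}(1+t)^\gamma\ell(t)+[\wE].
\end{equation}
\end{lem}

\begin{proof}
For almost every $\xi$,
\[
\ddt\mathcal E_\xi(\hat r)+\lambda|\hat r|_2^2\le2\re\langle\hat h,\hat r\rangle+C|\hat h|_*^2+C|\xi|^2|\hat u|_2^2,\qquad \mathcal E_\xi(\hat r)\sim|\hat r|_2^2 .
\]
For $|\xi|>1$ this is \eqref{lyap}, since $\hat r=\hat f$. For $|\xi|\le1$ we have $\hat r=\bP^\perp\hat f$, and it follows by pairing \eqref{four} with $\hat r$. Multiply by $\sum_{|\alpha|\le m}\xi^{2\alpha}$, integrate in $\xi$, and use Plancherel's theorem.

The part $-G_1\cdot\nabla_vr$ of $h$ contributes $O(\delta\|r\|_m^2)$. Indeed, $G_1\cdot\nabla_v$ is skew-symmetric, $\|[\partial_x^\alpha,G_1]\cdot\nabla_vr\|\lesssim\delta\|r\|_m$ by \eqref{sob}, and $|\cdot|_*$ absorbs the velocity derivative. For $|\alpha|=N$ one first mollifies in $x$. The extra commutator tends to zero by Friedrichs' lemma, since $G_1$ is Lipschitz and $\nabla_vr\in H^{N-1}_{x,v}$. We obtain a functional $\mathcal H_0\sim\|r\|^2_{L^2_v(H^m)}$ with
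\[
\ddt\mathcal H_0+\lambda\|r\|_{L^2_v(H^m)}^2\lesssim\ell^2+\delta\|r\|_m^2+\|h'\|_{m,-}\big(\|r\|_{m,+}+\|h'\|_{m,-}\big).
\]
Lemma \ref{Ltrans} applied to \eqref{req}, and \eqref{S} with small $\eta$, give $\mathcal H_1\sim\|r\|_m^2$ with
\[
\ddt\mathcal H_1+\lambda\|r\|_{m,+}^2\lesssim\|r\|_{L^2_v(H^m)}^2+\ell^2+\|h'\|_{m,-}^2 .
\]
Let $\mathcal H$ be $\mathcal H_0$ plus a small multiple of $\mathcal H_1$. Then $\mathcal H\sim\|r\|_m^2$, and by \eqref{hm} and the smallness of $\delta$,
\begin{equation}\label{en}
\ddt\mathcal H+\lambda\|r\|_{m,+}^2\le C\mathcal D^2(\mathcal H+\ell^2)+C\ell^2+C[\wE]^2 .
\end{equation}

In case (A), the first term on the right is $O(\delta^2\|r\|_{N,+}^2)$ and is absorbed. Applying this to $f_1$ and $f_2$ separately and integrating, we get in both cases
\[
\int_\tau^t\mathcal D^2\lesssim\delta^2(1+t-\tau).
\]
Gr\"onwall's inequality in \eqref{en} therefore gives, with a smaller $\lambda$,
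\[
\mathcal H(t)\lesssim e^{-\lambda t}\mathcal H(0)+\int_0^te^{-\lambda(t-\tau)}\big((1+\mathcal D^2)\ell^2+[\wE]^2\big)\dd\tau .
\]
Use $1+t\le(1+\tau)(1+t-\tau)$ and split the integral into unit intervals to obtain \eqref{high}.
\end{proof}

\subsection{Proof of global existence}
We first combine the two estimates.

\begin{prop}\label{Pmain}
In case \textup{(A)} let $s_0=s=\frac12$. In case \textup{(B)} let $\frac12\le s<1$ and $s-\frac12\le s_0\le s$. Then
\[
(1+t)^{\frac{s-s_0}2}\|f(t)\|_{X^{s,m}}\lesssim\frac{\|f(0)\|_{X^{s_0,m}}}{1-s}+[\wE].
\]
\end{prop}

\begin{proof}
Put $\gamma=\frac{s-s_0}2$, $A=\|f(0)\|_{X^{s_0,m}}$, $Y_j=\sup_{t\le T_1}(1+t)^\gamma y_j$ and $\bar H=\sup_{t\le T_1}(1+t)^\gamma H$. Since $T_1<\infty$, we have $\bar H<\infty$ and $Y_j=O(2^{-j/2})$. By \eqref{low}, Lemma \ref{Lscalar}(i) and $(1+t)^\gamma e^{-\lambda4^jt}\lesssim4^{-j\gamma}$,
\[
Y_j\le C\delta(\mathcal AY)_j+CA2^{-js}+C(\delta\bar H+[\wE])2^{-j/2}.
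\]
Lemma \ref{Lscalar}(ii) removes the first term on the right. Then \eqref{high} gives
\[
\bar H\lesssim A+\sum_{j\le0}2^jY_j+[\wE]\lesssim\frac A{1-s}+\delta\bar H+[\wE].
\]
Absorbing $\delta\bar H$ bounds $\bar H$, and hence also $\sup_{j\le0}2^{js}Y_j$.
\end{proof}

The estimates already proved also yield local solutions.

\begin{prop}\label{Ploc}
There are $T_*>0$ and $C_*\ge2$ such that \eqref{eq} has an admissible solution on $[0,T_*]$ whenever $\|f_0\|_X+[E]\le\delta/C_*$. On this or any shorter interval, it is the only distributional solution with datum $f_0$ and $\sup_t\|f\|_X\le\delta$. If $M+\sM f_0\ge0$, then $M+\sM f\ge0$.
\end{prop}

\begin{proof}
\emph{Existence.} For $T_*\le1$ put
\[
d_n(f)=\sup_{t\le T_*}\|f\|_{X^{1/2,n}}+\Big(\int_0^{T_*}\|r\|_{n,+}^2\dd t\Big)^{1/2}.
\]
The set of $f\in\mathcal C([0,T_*];X^{1/2,0})$ with $d_N(f)\le\delta$ is complete for $d_0$, by lower semicontinuity of $d_N$. For such $f$, let $h[f]$ and $S[f]$ be the expressions $h$ and $S$ of case (A) with $f_1=f$. Define $\Phi f=\bar u+(\mathbf I-\Pi)\bar r$, where
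\[
\bar u(t)=\Pi f_0+\int_0^t\Pi(\mathcal Bf+h[f])\,\dd\tau,\qquad \mathcal W_G\bar r=S[f],\quad \bar r(0)=(\mathbf I-\Pi)f_0 .
\]
The density of $\Pi(\mathcal Bf+h)$ is $-\nabla\cdot b_L$, so its field is a Fourier multiplier of order zero applied to $b_L$. Hence $\|\Pi(\mathcal Bf+h)\|_X\lesssim\|f\|_{X^{1/2,0}}+\|\bP h\|$. By this bound, Lemma \ref{Ltrans}, \eqref{S} and \eqref{hm}, $\Phi f$ is continuous in $X$ and
\[
d_N(\Phi f)+\sup_t\|\bar r\|_N\lesssim\|f_0\|_X+[E]+(T_*^{1/2}+\delta)\,d_N(f).
\]
For two elements $f_1,f_2$, in the notation of case (B),
\[
\mathcal W_{G_1}(\bar r_1-\bar r_2)=S+\nabla\phi\cdot\nabla_v(r_2-\bar r_2),
\]
and the last term is $O(\delta(\ell+\|r\|))$ in $L^2_{x,v}$ by \eqref{sob}. The same estimates at order zero, with the last statement of Lemma \ref{Lh}, give
\begin{equation}\label{contr}
d_0(\Phi f_1-\Phi f_2)\lesssim(T_*^{1/2}+\delta)\,d_0(f_1-f_2).
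\end{equation}
So $\Phi$ has a fixed point $f$ if $T_*$ is small and $C_*$ is large. For this $f$, the function $\zeta=\bar r-r$ equals $\Pi\bar r$, and
\[
\mathcal W_G\zeta=S[f]-\mathcal W_Gr=(\mathbf I-\Pi)(\mathcal Bf+h[f]-\partial_tf),\qquad\zeta(0)=0 .
\]
Pairing with $\zeta=\Pi\zeta$ shows that $\zeta=0$. Thus $f$ solves \eqref{eq}.

\emph{Uniqueness.} Let $f_2$ be this solution, and let $f_1$ be another with $\sup_t\|f_1\|_X\le\delta$. By \eqref{hardy}, $|U_1|^2$ is bounded in $L^2_x$, so $\|S[f_1]\|_{0,-}$ is bounded. Lemma \ref{Ltrans} at order zero shows that $d_0(f_1)<\infty$ and $\Phi f_1=f_1$. The proof of \eqref{contr} needs nothing more of $f_1$, so $f_1=f_2$.

\emph{Positivity.} Let $\Gamma_+$ be the gain part of $\Gamma$. The function $g=\sM+f$ solves
\[
(\partial_t+v\cdot\nabla+G\cdot\nabla_v)g+\nu\,(1+O(\delta))\,g=\Gamma_+(g,g).
\]
Since $(1+z)^-\le z^2$, its negative part satisfies $g^-\le|r|+u^2/\sM$. Hence $\nu^{1/2}g^-\in L^2_{t,x,v}$ by \eqref{hardy}, and we may pair the equation with $-g^-$. We have
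\[
-\Gamma_+(g,g)\le\Gamma_+(g^-,\sM+|f|)+\Gamma_+(\sM+|f|,g^-).
\]
The terms with $\sM$ form $\mathcal K$ plus a Hilbert-Schmidt operator, applied to $g^-$. The terms with $|f|$ contribute $O(\delta\|\nu^{1/2}g^-\|^2)$, by \eqref{Gam} and $\sup_x|f|_\nu\lesssim\delta$. Therefore $\ddt\|g^-\|^2\lesssim\|g^-\|^2$, and $g^-$ stays zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{equiv} we may use the norm of $X$. By case (A) of Proposition \ref{Pmain}, every admissible solution satisfies $\|f(t)\|_X\le C(\|f_0\|_X+[E])$. For small $\delta_0$ this gives $\|f(t)\|_X+[E]\le\delta/C_*$. So Proposition \ref{Ploc} can be applied at the times $0,T_*,2T_*,\dots$, and it produces a global solution with the stated bound and sign. If another continuous solution agrees with it up to some time, then its norm stays below $\delta$ a little longer, and the two still agree. This proves uniqueness.
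\end{proof}

\section{Uniform stability of the VPB system}\label{S4}

Here we are in case (B), with $f_1,f_2$ admissible on every bounded interval. Constants implied by $\lesssim$ may now depend on the Besov indices, but $C$ does not.

\subsection{Time-weighted estimates}

\begin{prop}\label{Pdecay}
Let $-\frac12<s_0\le s<1$, where either $s\ge\frac12$ or $s=s_0$. Then
\begin{equation}\label{dec}
\|f(t)\|_{X^{s,N-1}}\lesssim A(1+t)^{-\frac{s-s_0}2},\qquad A=\|f(0)\|_{X^{s_0,N-1}} .
\end{equation}
\end{prop}

\begin{proof}
Write $s_0\to s$ for the assertion \eqref{dec}. Restarting at time $t/2$ shows that this relation is transitive. So Proposition \ref{Pmain} gives $s_0\to s$ whenever $s_0\ge0$ and $s\ge\frac12$.

For $-\frac12<s_0<\frac12$ put $\theta(t)=(1+t)^{-(1/2-s_0)/2}$. By Lemma \ref{Lscalar}(i) and $\min\{1,z\}\le z^{1/2-s'}$,
\begin{equation}\label{theta}
2^{-j/2}\mathcal T_j[\theta](t)+e^{-\lambda4^jt}2^{-js_0}\lesssim2^{-js'}(1+t)^{-\frac{s'-s_0}2}\qquad(s_0\le s'\le\tfrac12).
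\end{equation}

Suppose $s_0<0$. From $0\to\frac12-s_0$ we have $H\lesssim A\theta$. Let $Y_j=\sup_{t\le T_1}(1+t)^{-s_0/2}y_j$. Since $-s_0/2\le\frac14$, \eqref{low}, Lemma \ref{Lscalar}(i) and \eqref{theta} with $s'=0$ give
\[
Y_j\le C\delta(\mathcal AY)_j+C_{s_0}A .
\]
Lemma \ref{Lscalar}(ii) yields $Y_j\lesssim A$. With $H\lesssim A\theta$, this proves $s_0\to0$. By transitivity, $s_0\to s$ holds whenever $s\ge\frac12$.

It remains to prove $s_0\to s_0$ for $s_0<\frac12$. From $s_0\to\frac12$ and \eqref{kappa},
\begin{equation}\label{Atheta}
H+2^{j/2}(\mathcal Ay)_j\lesssim A\theta .
\end{equation}
Insert this into \eqref{low} and use \eqref{theta} with $s'=s_0$.
\end{proof}

\subsection{Proof of uniform stability}

\begin{proof}[Proof of Theorem \ref{T2}]
By interpolation it is enough to treat $s=1-\varepsilon$ and $s=s_0$. These cases follow from \eqref{equiv} and Proposition \ref{Pdecay}, once we know that
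\[
\|f_L(t)\|_{L^2_v(\Bs{s_0})}\lesssim A\qquad\text{when }s_0<0 .
\]
This differs from \eqref{dec} only in the order of the supremum in $j$ and the integral in $v$.

By \eqref{Q} and \eqref{Atheta}, $\|\nu^{-1/2}\DD_jh\|\lesssim2^{j/2}A$ for $j\le0$. Since $s_0>-\frac12$, it follows that $\nu^{-1/2}h_L=O(A)$ in $L^2_v(\dot H^{s_0})\subset L^2_v(\Bs{s_0})$. Let $a(t,v)=\|f_L(t,\cdot,v)\|_{\Bs{s_0}}$. For fixed $v$, integrate
\[
(\partial_t+v\cdot\nabla+\nu)f_L=\mathcal Kf_L+h_L+\nabla\phi_L\cdot v\sM
\]
along straight lines. This gives
\[
a(t)\le a_0(t)+\int_0^te^{-\nu(t-\tau)}\|\mathcal Kf_L(\tau,\cdot,v)\|_{\Bs{s_0}}\dd\tau,\qquad \sup_t|a_0(t)|_2\lesssim A .
\]
Here $a_0$ collects the datum and the last two sources; the Cauchy-Schwarz inequality in $\tau$ supplies the factor $\nu^{-1/2}$ for $h_L$.

The norm under the integral is $O(A)$ uniformly in $v$, by the first bound of \eqref{L2} and \eqref{dec}. Hence $a\lesssim a_0+A\nu^{-1}$. The same norm is also at most $|\mathcal K|a(\tau)\lesssim|\mathcal K|a_0(\tau)+A\nu^{-2}$, by \eqref{L2} with $l=1$. This is $O(A)$ in $L^2_v$, and so is $a(t)$.
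\end{proof}

\section{Existence and stability of time-periodic solutions}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f^n$ be the solution of Theorem \ref{T1} on $[-n,\infty)$ with $f^n(-n)=0$. Then $\nn{f^n(t)}_{1/2,N}\le C_0[E]$. For $n'\ge n$ and $t\ge-n$, Theorem \ref{T2} gives
\begin{equation}\label{cauchy}
\nn{f^{n'}(t)-f^n(t)}_{3/4,N-1}\lesssim(1+t+n)^{-1/8}.
\end{equation}
So $f^n(t)$ converges in this norm, for every $t\in\R$, to some $f_T(t)$ with $M+\sM f_T\ge0$. By \eqref{equiv} and lower semicontinuity, $\nn{f_T(t)}_{1/2,N}\le C_2[E]$ for some $C_2\ge2C_0$.

Take $\delta_1$ so small that $(C_2+2)\delta_1\le\delta_0$ and that $\nn f_{1/2,N}\le C_2\delta_1$ implies $\|f\|_X\le\delta$. For any $t_0$, Theorem \ref{T1} provides a solution with datum $f_T(t_0)$ at time $t_0$. By Theorem \ref{T2} with $s_0=s=\frac34$, it is the limit of $f^n$. Hence $f_T$ is a continuous solution on $\R$.

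By Proposition \ref{Ploc}, any solution on $\R$ bounded by $C_2\delta_1$ agrees after time $-n$ with a solution given by Theorem \ref{T1}. So \eqref{cauchy} holds for the difference of any two such solutions, and letting $n\to\infty$ shows that they coincide. In particular $f_T(\cdot+T)=f_T$. If $E$ is independent of time, this holds for every $T$.

The global solution $f$ with datum $f_0$ and its bound come from Theorem \ref{T1}. To prove \eqref{decay}, put $s_0=-3(\frac1p-\frac12)\in(-\frac12,0]$. By Bernstein's inequality, $A=\|g_0\|_{X^{s_0,N-1}}$ is bounded by a multiple of the last factor in \eqref{decay}. Choose $s_1$ with $\max\{s,\frac12\}<s_1<1$. Proposition \ref{Pdecay}, applied to $f-f_T$, gives
\[
y_j\lesssim A2^{-js_0}\min\big\{1,(2^j\sqrt{1+t}\,)^{-(s_1-s_0)}\big\},\qquad \|r\|_{N-1}\lesssim A(1+t)^{-\frac{s_1-s_0}2}.
\]
Since $s_0<s<s_1$, summing the two geometric series gives $\sum_{j\le0}2^{js}y_j\lesssim A(1+t)^{-(s-s_0)/2}$. The frequencies $|\xi|>1$ are controlled by $\|r\|_{N-1}$. This proves \eqref{decay}.
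\end{proof}

\appendix
\section{Analytic tools}

The first estimate is standard (cf.\ \cite{G02}); we include its proof.

\begin{lem}\label{LGamma}
For $w=1$ and $w=\jv$,
\begin{equation}\label{Gam}
|\nu^{-1/2}w\,\partial_v^\beta\Gamma(g_1,g_2)|_2\lesssim\sum_{\beta_1+\beta_2\le\beta}\big(|w\partial_v^{\beta_1}g_1|_\nu|w\partial_v^{\beta_2}g_2|_2+|w\partial_v^{\beta_1}g_1|_2|w\partial_v^{\beta_2}g_2|_\nu\big).
\end{equation}
The same bound holds for the gain part $\Gamma_+$.
\end{lem}

\begin{proof}
In $\Gamma_+(g_1,g_2)=\int|(v-v_*)\cdot\omega|\sqrt{M(v_*)}\,g_1(v')g_2(v_*')\,\dd\omega\,\dd v_*$, substitute $v_*=v+z$. Then $\partial_v^\beta$ is distributed over $\sM$, $g_1$ and $g_2$, and each derivative of $\sM$ is $O(M^{1/4})$. By the Cauchy-Schwarz inequality, the square of each resulting term is at most
\[
C\nu(v)\int|v-v_*|\,|\partial^{\beta_1}g_1(v')|^2\,|\partial^{\beta_2}g_2(v_*')|^2\,\dd\omega\,\dd v_* .
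\]
Multiply by $\nu^{-1}w^2$ and use $w(v)\le w(v')w(v_*')$. Integrate in $v$, change variables from $(v,v_*)$ to $(v',v_*')$, and use $|v-v_*|=|v'-v_*'|\lesssim\nu(v')+\nu(v_*')$. The loss part is treated in the same way, without the change of variables.
\end{proof}

Next we solve the damped transport equation.

\begin{lem}\label{Ltrans}
Let $0\le m\le N$, and let $\epsilon=\sup_t(\|G\|_{L^\infty}+\|\nabla G\|_{H^{N-1}})$ be small. If $\|r(0)\|_m<\infty$ and $\|S\|_{m,-}\in L^2(0,T_1)$, then $\mathcal W_Gr=S$ has a unique solution in $L^\infty(0,T_1;L^2_{x,v})$ with this datum. It is continuous for $\|\cdot\|_m$, and
\[
\ddt\mathcal H_1+\lambda\|r\|_{m,+}^2\le C\|S\|_{m,-}^2
\]
for a functional $\mathcal H_1\sim\|r\|_m^2$.
\end{lem}

\begin{proof}
The vector field $(v,G)$ is Lipschitz and divergence free. So distributional solutions are unique and are given by characteristics. For smooth compactly supported $r(0)$ and $S$,
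\begin{equation}\label{zero}
\ddt\|r\|^2+\|\nu^{1/2}r\|^2\le\|\nu^{-1/2}S\|^2,
\end{equation}
and the case $m=0$ follows by density.

For general $m$, apply \eqref{zero} to each function $w\,\partial_x^\alpha\partial_v^\beta r$ occurring in $\|r\|_m$, where $w=1$ or $\jv$. The commutators of $\partial_v^\beta$ with $v\cdot\nabla$ and $\nu$ are bounded by derivatives of $r$ of total order at most $m$ with fewer than $|\beta|$ velocity derivatives. The remaining commutators are $(G\cdot\nabla_vw)\partial_x^\alpha r$ and multiples of
\[
w\,\partial_x^{\alpha_1}G\cdot\nabla_v\partial_x^{\alpha-\alpha_1}\partial_v^\beta r,\qquad0\ne\alpha_1\le\alpha .
\]
After multiplication by $\nu^{-1/2}$ these are $O(\epsilon\|r\|_{m,+})$ in $L^2_{x,v}$, by \eqref{sob} with $k=N-|\alpha_1|$ and $l=|\alpha_1|-1$. The inequality follows with
\[
\mathcal H_1=\sum\eta^{|\beta|}\|w\,\partial_x^\alpha\partial_v^\beta r\|^2,
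\]
on choosing first $\eta$ and then $\epsilon$ small.

This computation is justified when $G$ is mollified in $x$ and $r(0)$, $S$ are smooth with compact support. Weak limits show that in general $\|r\|_m\in L^\infty_t$ and $\|r\|_{m,+}\in L^2_t$. The case $m=0$ then applies to each $w\,\partial_x^\alpha\partial_v^\beta r$, and gives both the continuity and the inequality.
\end{proof}

Finally we record two scalar facts.

\begin{lem}\label{Lscalar}
\textup{(i)} For $0\le\gamma<\frac12$ and $j\le0$,
\[
\mathcal T_j\big[(1+\cdot)^{-\gamma}\big](t)\le\frac C{\sqrt{1-2\gamma}}\,(1+t)^{-\gamma}\min\big\{1,2^j\sqrt{1+t}\,\big\}.
\]
\textup{(ii)} Let $(d_j)_{j\le0}$ be a finite sum of non-negative multiples of sequences $2^{-js}$ with $0\le s\le1$. If $0\le Y_j=O(2^{-j/2})$ and $Y\le d+\frac1{12}\mathcal AY$, then $Y\le2d$.
\end{lem}

\begin{proof}
(i) Put $\mu=4^j(1+t)$, so that $\mu e^{-\lambda4^jt/2}\le C\min\{1,\mu\}$. In $\mathcal T_j^2$, the initial term and the integral over $[0,t/2]$ are at most $C(1-2\gamma)^{-1}\mu e^{-\lambda4^jt/2}(1+t)^{-2\gamma}$. The term at time $t$ and the integral over $[t/2,t]$ are at most $C(1+t)^{-2\gamma}\min\{1,\mu\}$.

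(ii) By \eqref{kappa}, $\mathcal Ad\le6d$, and the same holds for the sequence $2^{-j/2}$. Iterating the hypothesis $n$ times gives $Y_j\le2d_j+2^{-n}O(2^{-j/2})$. Let $n\to\infty$.
\end{proof}

\end{document}
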